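\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\qD}{\Delta^{\mathrm{q}}}

\begin{document}

\title{Fano's Inequality for Two Joint Distributions and\\
Sharp Continuity of the Arimoto-R\'enyi Conditional Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Fano inequality of Sason and Verd\'u bounds the Arimoto-R\'enyi conditional entropy of a distribution that is close to one whose conditional entropy is zero. This paper replaces zero by an arbitrary value, and finds the best possible bound for every order $\alpha\in(0,\infty)$, alphabet size and total variation distance. A closed-form version of the bound is the list-decoding Fano inequality with a real list size. As a consequence, we obtain the exact modulus of continuity for $\alpha>1$; earlier sharp results require $\alpha\le1$. By means of an integral formula for fractional powers of a matrix pencil, the closed-form bound is extended to the sandwiched R\'enyi conditional entropy of every order $\alpha\ge\frac12$. For $\alpha>1$, this gives the exact quantum modulus outside two intervals of distances whose lengths vanish as the dimension grows, and it shows that quantum side information can make the modulus strictly larger.
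\end{abstract}

\section{Introduction}

Fano's inequality \cite{Fano} can be read as a comparison between:
\begin{itemize}
\item a joint distribution $P$ of an $M$-valued hypothesis $X$ and an observation $Y$; and
\item a reference distribution $Q$, within total variation distance $\eps$ of $P$, under which $Y$ determines $X$.
\end{itemize}
Replacing $X$ by its best estimate from $Y$ produces such a $Q$, with $\eps$ equal to the minimum error probability. We ask how large the conditional entropy of $P$ can be when that of $Q$ has a prescribed value, not necessarily zero. The answer contains both the Fano-type bounds of Section~\ref{s:1a} and the optimal classical version of the continuity bounds of Section~\ref{s:1b}.

\subsection{Existing bounds involving the error probability}\label{s:1a}
\begin{enumerate}
\item For the conditional entropy of Arimoto \cite{Arimoto}, Sason and Verd\'u \cite[Theorems~3 and~8]{SV} proved that if a list of $L$ hypotheses, chosen from $Y$, misses $X$ with probability $\eps$, then
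\begin{align}\label{eq:SV}
H_\alpha(X|Y)\le\log M-d_\alpha\bigl(\eps\,\|\,1-\tfrac LM\bigr),
\end{align}
where $d_\alpha$ is the binary R\'enyi divergence. The case $L=1$ is their generalized Fano inequality.
\item Sakai and Iwata \cite{SI} gave sharp bounds between two orders of $H_\alpha(X|Y)$. Refinements of \eqref{eq:SV} were obtained by Sakai \cite{Sakai} through majorization, and by Sason \cite{Sason} through strong data processing.
\end{enumerate}

\subsection{Existing bounds involving the distance between two distributions}\label{s:1b}
\begin{enumerate}
\setcounter{enumi}{2}
\item\label{i:cl} Alhejji and Smith \cite{AS} for $\alpha=1$, and Jabbour and Datta \cite{JD} for $\alpha<1$, showed that the right side of \eqref{eq:SV} with $L=1$ is the largest change of $H_\alpha(X|Y)$ over a distance $\eps\le1-\frac1M$.
\item\label{i:qu} The same expression, with $M$ the squared dimension, was shown to be the sharp quantum bound by Berta \emph{et al.} \cite{Berta} for $\alpha=1$, and by Cheng and Liu \cite{CL} for $\alpha\in[\frac12,1)$.
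\item For $\alpha>1$, continuity bounds were given by Marwah and Dupuis \cite{MD}, Beigi and Goodarzi \cite{BG}, and Bluhm \emph{et al.} \cite{BCGM}. One of the bounds in \cite{BCGM} has the form
\begin{align}\label{eq:old}
\tfrac{\alpha}{\alpha-1}\log\bigl(1+\eps M^{1-1/\alpha}\bigr).
\end{align}
To our knowledge, the sharp bound for $1<\alpha<\infty$ has not been found, even classically.
\item Unconditional entropies are treated in \cite{HY,HD}, and bounds in terms of fidelity in \cite{TT}.
\end{enumerate}

\subsection{Main results and paper organization}

Section~\ref{s:def} sets up the notation. Sections~\ref{s:fano} and~\ref{s:mod} solve the classical problem, and Section~\ref{s:q} allows quantum systems. Specifically:
\begin{enumerate}
\setcounter{enumi}{6}
\item The conclusion \eqref{eq:SV} holds for every \emph{real} $L\in[1,M(1-\eps)]$, under the weaker hypothesis that some $Q$ within distance $\eps$ of $P$ satisfies
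\[
H_\alpha(X|Y)_Q\le\tfrac{\alpha}{1-\alpha}\log\bigl(\eps+(1-\eps)L^{\frac{1-\alpha}{\alpha}}\bigr).
\]
A refinement for non-integer $L$ is attained for all values of the parameters (Theorem~\ref{t:main}).
\item The modulus of continuity of $H_\alpha(X|Y)$ is determined for all $\alpha>1$, $M$ and $\eps$ (Theorem~\ref{t:mod}). It equals Fano's expression for large $\eps$, and exceeds it by a factor tending to $M^{1-1/\alpha}$ as $\eps\to0$ (Theorem~\ref{t:closed}).
\item The closed-form bound holds for quantum states and all $\alpha\ge\frac12$ (Theorem~\ref{t:q}).
\item For $\alpha>1$ and $M\ge5$, the quantum modulus is determined outside two intervals of $\eps$ of length $O(1/M)$. In contrast to the case $\alpha\le1$, it differs from the classical modulus (Theorem~\ref{t:qmod}). Inside those intervals we have upper and lower bounds that do not meet in general.
\end{enumerate}

\section{Definitions and Basic Properties}\label{s:def}

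Logarithms are natural, $M\ge2$, and $\eps\in(0,1)$. Unless stated otherwise, $\alpha\in(0,1)\cup(1,\infty)$. Let
\[
s=1-\tfrac1\alpha .
\]
Most inequalities reverse as $\alpha$ crosses $1$. We therefore write $a\preceq b$ to mean $sa\le sb$, both for numbers and for Hermitian matrices in the semidefinite order. Note that $0<a\le b$ implies $a^s\preceq b^s$ for numbers.

For a nonnegative $v\in\mathbb R^n$ and a positive $g\in\mathbb R^n$, H\"older's inequality and its reverse read
\begin{align}\label{eq:holder}
\sum_i v_i\,g_i^s\preceq\|v\|_\alpha\Bigl(\sum_i g_i\Bigr)^{s},
\end{align}
with equality if $v_i^\alpha$ is proportional to $g_i$. Moreover,
\begin{align}\label{eq:norms}
\|v\|_\alpha\preceq\|v\|_1\preceq n^s\|v\|_\alpha ,
\end{align}
and $s\|\cdot\|_\alpha$ is convex and subadditive on the nonnegative orthant.

\begin{definition}
Let $\mathcal X=\{1,\dots,M\}$, and let $\mathcal Y$ be a measurable space. Let the distributions $P,Q$ on $\mathcal X\times\mathcal Y$ have densities $p,q$ with respect to the product of the counting measure and a measure $\mu$. The Arimoto-R\'enyi conditional entropy is
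\begin{align}\label{eq:N}
H_\alpha(X|Y)_P=-\frac1s\log\N(p),\qquad \N(p)=\int\|p(\cdot,y)\|_\alpha\,\dd\mu(y),
\end{align}
and the total variation distance is $|P-Q|=1-\sum_x\int\min\{p,q\}\,\dd\mu$.
\end{definition}

The quantity in \eqref{eq:N} lies in $[0,\log M]$, and it is at most $h$ if and only if $\N(p)\succeq e^{-sh}$.

\begin{definition}
For real $L\in[1,M]$ and $\zeta\in(0,\frac1M]$, let
\begin{align}
\theta_\zeta(L)&=\zeta+\frac{1-M\zeta}{L},\qquad\text{so that}\quad L\,\theta_\zeta(L)+(M-L)\zeta=1,\label{eq:theta}\\
\phi_\zeta(L)&=\eps\zeta^s+(1-\eps)\,\theta_\zeta^s(L),\\
\psi(L)&=\eps+(1-\eps)L^{-s},\\
\ell_\alpha(\eps,L)&=-\tfrac1s\log\psi(L).
\end{align}
Furthermore, if $\eps<1-\frac LM$, let
\begin{align}\label{eq:u}
u_\alpha(\eps,L)=\log M-d_\alpha\bigl(\eps\,\|\,1-\tfrac LM\bigr)
=\tfrac1{1-\alpha}\log\bigl(L^{1-\alpha}(1-\eps)^\alpha+(M-L)^{1-\alpha}\eps^\alpha\bigr),
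\end{align}
and otherwise let $u_\alpha(\eps,L)=\log M$. At $\alpha=1$, both $\ell_\alpha$ and $u_\alpha$ are defined by continuity.
\end{definition}

As $L$ grows from $1$ to $M$, $\ell_\alpha(\eps,L)$ increases strictly and continuously from $0$. The following elementary facts are proved in Appendix~\ref{a:scalar}.

\begin{lemma}\label{l:scalar}
\begin{enumerate}[a)]
\item We have $\theta_\zeta^s(L)=f_\zeta(L^{-s})$, where $f_\zeta(w)=(\zeta+(1-M\zeta)w^{1/s})^s$ for $w>0$. The function $sf_\zeta$ is convex, strictly so if $\zeta<\frac1M$. Every chord of $f_\zeta$ has nonnegative slope and intercept. With $\theta=\theta_\zeta(L)$, the tangent at $L^{-s}$ is $w\mapsto aw+b$, where
\begin{align}\label{eq:tangent}
a=(1-M\zeta)(L\theta)^{s-1},\qquad b=\zeta\theta^{s-1}.
\end{align}
\item We have $u_\alpha(\eps,L)=\min_\zeta\{-\frac1s\log\phi_\zeta(L)\}$. If $\eps<1-\frac LM$, the minimum is attained at the point $\zeta^*\in(0,\frac1M)$ which satisfies
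\begin{align}\label{eq:beta}
\frac{\zeta^*}{\theta_{\zeta^*}(L)}=\beta^\alpha,\qquad\beta=\frac{\eps L}{(1-\eps)(M-L)}\in(0,1).
\end{align}
\end{enumerate}
\end{lemma}

\section{Fano's Inequality for Two Joint Distributions}\label{s:fano}

For $L\in[1,M]$, let $K_L$ be the random list size with values in $\{\lfloor L\rfloor,\lceil L\rceil\}$ which satisfies $\E[K_L^{-s}]=L^{-s}$, and define
\begin{align}\label{eq:U}
U_\alpha(\eps,L)=\min_{\zeta\in(0,1/M]}\Bigl\{-\frac1s\log\E\bigl[\phi_\zeta(K_L)\bigr]\Bigr\}.
\end{align}

\begin{theorem}\label{t:main}
Let $L\in[1,M]$ be real. If
\begin{align}\label{eq:hyp}
|P-Q|\le\eps,\qquad H_\alpha(X|Y)_Q\le\ell_\alpha(\eps,L),
\end{align}
then
\begin{align}\label{eq:main}
H_\alpha(X|Y)_P\le U_\alpha(\eps,L)\le u_\alpha(\eps,L).
\end{align}
For all $\alpha,M,\eps$ and $L$, the first inequality in \eqref{eq:main} is attained by a pair with $|\mathcal Y|=3$, $|P-Q|\le\eps$ and $H_\alpha(X|Y)_Q=\ell_\alpha(\eps,L)$. The second is an equality if $L$ is an integer.
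\end{theorem}

\begin{proof}
Choose $k\in\{1,\dots,M-1\}$ with $k\le L\le k+1$, and fix $\zeta$. Let $aw+b$ be the chord of $f_\zeta$ through $w=k^{-s}$ and $w=(k+1)^{-s}$. By Lemma~\ref{l:scalar}a), $a,b\ge0$ and
\begin{align}\label{eq:chord}
aj^{-s}+b\preceq\theta_\zeta^s(j),\qquad j\in\{1,\dots,M\},
\end{align}
with equality for $j\in\{k,k+1\}$. We claim that all vectors $0\le r\le p$ in $\mathbb R^M$ satisfy
\begin{align}\label{eq:column}
a\|r\|_\alpha+b\|r\|_1+\zeta^s\|p-r\|_1\preceq\|p\|_\alpha .
\end{align}
Multiplied by $s$, the left side is convex in $r$ on the box $0\le r\le p$. It is therefore enough to check the vertices, where $r$ equals $p$ on $j$ coordinates and vanishes on the rest. If $j=0$, then \eqref{eq:norms} gives $\zeta^s\|p\|_1\preceq(M\zeta)^s\|p\|_\alpha\preceq\|p\|_\alpha$. If $j\ge1$, then, omitting the terms with $p-r$ when $j=M$,
\begin{align}
a\|r\|_\alpha+b\|r\|_1+\zeta^s\|p-r\|_1
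&\preceq(a+bj^s)\|r\|_\alpha+\bigl((M-j)\zeta\bigr)^s\|p-r\|_\alpha\label{eq:c1}\\
&\preceq\bigl(j\theta_\zeta(j)\bigr)^s\|r\|_\alpha+\bigl((M-j)\zeta\bigr)^s\|p-r\|_\alpha\label{eq:c2}\\
&\preceq\|p\|_\alpha,\label{eq:c3}
\end{align}
where \eqref{eq:c1} is due to \eqref{eq:norms}; \eqref{eq:c2} is due to \eqref{eq:chord}; and \eqref{eq:c3} follows from \eqref{eq:holder} and \eqref{eq:theta}, since $r$ and $p-r$ have disjoint supports.

Now let $p,q$ be the densities of $P,Q$. Scale $\min\{p,q\}$ down to a density $r$ of total mass $1-\eps$. By \eqref{eq:hyp}, subadditivity and \eqref{eq:norms},
\[
\psi(L)\preceq\N(q)\preceq\N(r)+\N(q-r)\preceq\N(r)+\eps ,
\]
so $\N(r)\succeq(1-\eps)L^{-s}$. Applying \eqref{eq:column} for each $y$ and integrating gives
\[
\N(p)\succeq(1-\eps)(aL^{-s}+b)+\eps\zeta^s=\E\bigl[\phi_\zeta(K_L)\bigr].
\]
This proves the first inequality in \eqref{eq:main}. Jensen's inequality for $sf_\zeta$ gives $\E[\phi_\zeta(K_L)]\succeq\phi_\zeta(L)$, with equality for integer $L$. The claims about the second inequality then follow from Lemma~\ref{l:scalar}b).

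To show that the bound is attained, write $K=K_L$ and consider the continuous function
\[
e(\zeta)=(1-\eps)\,\E\Bigl[\frac{M-K}{K}\Bigl(\frac{\zeta}{\theta_\zeta(K)}\Bigr)^{1/\alpha}\Bigr],
\]
which tends to $0$ as $\zeta\to0$. Choose $\zeta$ with $e(\zeta)=\eps$. If there is none, take $\zeta=\frac1M$, in which case $e(\zeta)<\eps$. Let $\mathcal Y=\{0,k,k+1\}$. For $j\in\{k,k+1\}$, put $p_j=(1-\eps)\,\mathbb P[K=j]/j$ and
\[
P(x,j)=\begin{cases}p_j,&x\le j,\\ p_j\,(\zeta/\theta_\zeta(j))^{1/\alpha},&x>j,\end{cases}
\qquad
Q(x,j)=\begin{cases}p_j,&x\le j,\\0,&x>j.\end{cases}
\]
Finally, let $P(x,0)=(\eps-e(\zeta))/M$ and $Q(x,0)=\eps\,1\{x=1\}$. These are probability distributions, $|P-Q|\le\eps$, and $\N(Q)=\psi(L)$. Equality holds in \eqref{eq:holder} for $v=P(\cdot,j)$ when $g$ has $j$ entries $\theta_\zeta(j)$ followed by $M-j$ entries $\zeta$. Also $\|P(\cdot,0)\|_\alpha=(\eps-e(\zeta))\zeta^s$. Summing over $y$ gives $\N(P)=\E[\phi_\zeta(K)]$. Hence this $\zeta$ attains the minimum in \eqref{eq:U}, and $H_\alpha(X|Y)_P=U_\alpha(\eps,L)$.
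\end{proof}

\begin{remark}
Theorem~\ref{t:main} contains \eqref{eq:SV}. Given a list decoder of size $L$ with error probability $\eps\le1-\frac LM$, let $Q$ agree with $P$ on the pairs $(x,y)$ for which $x$ is in the list, and place the remaining mass $\eps$ at a point $(1,y_0)$ with a new symbol $y_0$. Then \eqref{eq:norms} gives $\N(q)\succeq\psi(L)$, so \eqref{eq:hyp} holds. If $\eps>1-\frac LM$, use the complementary list. The mixing of two consecutive integers in \eqref{eq:U} parallels the reverse Fano inequality in \cite[Theorem~11]{SV}.
\end{remark}

\begin{remark}
If $H_\alpha(X|Y)_Q$ is only known to be at most some $h>\ell_\alpha(\eps,M)$, the best bound is $U_\alpha(\eps,M)=\log M$. Thus every value of the reference entropy is covered.
\end{remark}

\begin{remark}\label{r:shannon}
Apply the theorem with a slightly larger $L$, and pass to the limit $\alpha\to1$. If $|P-Q|\le\eps$ and $H(X|Y)_Q\le(1-\eps)\log L$, we get
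\[
H(X|Y)_P\le\min_\zeta\bigl\{-\eps\log\zeta-(1-\eps)\,\E[\log\theta_\zeta(K_L)]\bigr\},
\]
where now $\E[\log K_L]=\log L$. The same construction attains this bound. For $\eps\le1-\frac LM$, the closed form is $h(\eps)+(1-\eps)\log L+\eps\log(M-L)$, with $h$ the binary entropy function. It sharpens the bound in \cite{AS} whenever the reference entropy is positive.
\end{remark}

\section{The Modulus of Continuity}\label{s:mod}

Let $\Delta_\alpha(\eps)$ be the supremum of $|H_\alpha(X|Y)_P-H_\alpha(X|Y)_Q|$ over all $\mathcal Y$ and all pairs with $|P-Q|\le\eps$. Choosing $L$ so that $\ell_\alpha(\eps,L)=\min\{H_\alpha(X|Y)_Q,\ell_\alpha(\eps,M)\}$, we obtain from Theorem~\ref{t:main}
\begin{align}\label{eq:Delta}
\Delta_\alpha(\eps)=\sup_{L\in[1,M]}\{U_\alpha(\eps,L)-\ell_\alpha(\eps,L)\}
\le\bD_\alpha(\eps)\triangleq\max_{L\in[1,M]}\{u_\alpha(\eps,L)-\ell_\alpha(\eps,L)\}.
\end{align}

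\begin{theorem}\label{t:mod}
For all $\alpha\in(1,\infty)$, $M\ge2$ and $\eps\in(0,1)$,
\begin{align}\label{eq:minimax}
\Delta_\alpha(\eps)=\min_{\zeta\in[0,1/M]}\;\max_{k\in\{1,\dots,M\}}\;\frac1s\log
\frac{\eps+(1-\eps)k^{-s}}{\eps\zeta^s+(1-\eps)\bigl(\zeta+\frac{1-M\zeta}{k}\bigr)^s},
\end{align}
and this value is attained with $|\mathcal Y|=3$.
\end{theorem}

\begin{proof}
Since $s>0$, $\phi_\zeta$ extends continuously to $\zeta=0$, and the supremum in \eqref{eq:Delta} is attained. Hence
\[
e^{-s\Delta_\alpha(\eps)}=\min_L\max_\zeta\frac{\E[\phi_\zeta(K_L)]}{\E[\psi(K_L)]}.
\]
The minimum is unchanged if $K_L$ is replaced by an arbitrary random variable $K$ on $\{1,\dots,M\}$. Indeed, if $\E[K^{-s}]=L^{-s}$, then $\E[\psi(K)]=\E[\psi(K_L)]$, and \eqref{eq:chord} gives $\E[\phi_\zeta(K)]\ge\E[\phi_\zeta(K_L)]$ for every $\zeta$.

The ratio for $K$ equals $\sum_k\nu(k)\phi_\zeta(k)/\psi(k)$, where the distribution $\nu(k)\propto\mathbb P[K=k]\psi(k)$ ranges over the whole simplex. This sum is linear in $\nu$, and it is continuous and concave in $\zeta$. By the minimax theorem \cite{Sion}, $e^{-s\Delta_\alpha(\eps)}=\max_\zeta\min_k\phi_\zeta(k)/\psi(k)$, which is \eqref{eq:minimax}.
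\end{proof}

We next evaluate $\bD_\alpha$, which also governs the quantum case. For $\alpha>1$ and $L\in[1,M)$, let $\beta_L$ be the unique root in $(0,1)$ of
\begin{align}\label{eq:root}
M\beta^{\alpha-1}=(M-L)L^s(1-\beta^\alpha),
\end{align}
and let
\[
\eps_L=\frac{(M-L)\beta_L}{L+(M-L)\beta_L}<1-\frac LM .
\]

\begin{theorem}\label{t:closed}
\begin{enumerate}[a)]
\item If $\alpha<1$, or if $\alpha>1$ and $\eps\ge\eps_1$, then $\Delta_\alpha(\eps)=\bD_\alpha(\eps)=u_\alpha(\eps,1)$.
\item If $\alpha>1$, then $L\mapsto\eps_L$ is a decreasing bijection from $[1,M)$ onto $(0,\eps_1]$, and
\[
\bD_\alpha(\eps_L)=u_\alpha(\eps_L,L)-\ell_\alpha(\eps_L,L).
\]
Moreover, $\Delta_\alpha(\eps_L)=\bD_\alpha(\eps_L)$ if and only if $L$ is an integer.
\item If $\alpha>1$, then $\bD_\alpha(\eps)$ is strictly smaller than \eqref{eq:old}. As $\eps\to0$, both $\Delta_\alpha(\eps)$ and $\bD_\alpha(\eps)$ equal $\frac1sM^s\eps+O(\eps^{1+s})$, whereas $u_\alpha(\eps,1)=\frac1s\eps+o(\eps)$.
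\end{enumerate}
\end{theorem}

\begin{proof}
Let $\delta_\zeta(k)=\frac1s\log(\psi(k)/\phi_\zeta(k))$ for real $k\in[1,M]$. By Lemma~\ref{l:scalar}b),
\begin{align}\label{eq:weak}
u_\alpha(\eps,k)-\ell_\alpha(\eps,k)=\min_\zeta\delta_\zeta(k).
\end{align}
Fix $L$ with $\eps<1-\frac LM$. Take $\zeta=\zeta^*$ and $\beta$ from \eqref{eq:beta}, and put $\theta=\theta_\zeta(L)$, $c=\phi_\zeta(L)/\psi(L)$, and
\[
F(w)=\eps\zeta^s+(1-\eps)f_\zeta(w)-c\,\bigl(\eps+(1-\eps)w\bigr).
\]
Then $sF$ is strictly convex and vanishes at $L^{-s}$. Furthermore, $\delta_\zeta(k)<\delta_\zeta(L)$ if and only if $sF(k^{-s})>0$. From \eqref{eq:tangent} and \eqref{eq:beta},
\[
f_\zeta'(L^{-s})=L^s\theta^s(1-\beta^\alpha),\qquad
c=L^s\theta^s\,\frac{\eps\beta^{\alpha-1}+1-\eps}{\eps L^s+1-\eps}.
\]
Substituting $\frac{\eps}{1-\eps}=\frac{\beta(M-L)}{L}$ shows that $F'(L^{-s})$ has the sign of
\begin{align}\label{eq:sign}
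(M-L)L^s(1-\beta^\alpha)-M\beta^{\alpha-1}.
\end{align}

a) For $\eps\ge1-\frac1M$ all three quantities equal $\log M$. Otherwise take $L=1$. Then \eqref{eq:sign} is negative if $\alpha<1$, and nonpositive if $\alpha>1$ and $\eps\ge\eps_1$. Since $s(k^{-s}-1)\le0$, convexity gives $sF(k^{-s})\ge F'(1)\,s(k^{-s}-1)\ge0$. By \eqref{eq:weak}, the maximum defining $\bD_\alpha(\eps)$ is attained at $L=1$, where $\ell_\alpha=0$ and $U_\alpha=u_\alpha$.

b) At $\eps=\eps_L$ we have $\beta=\beta_L$, so \eqref{eq:sign} vanishes and $\delta_\zeta(k)<\delta_\zeta(L)$ for all $k\ne L$. By \eqref{eq:weak}, $L$ is the unique maximizer in the definition of $\bD_\alpha(\eps_L)$. In particular, $L\mapsto\eps_L$ is injective. It is also continuous and tends to $0$ as $L\to M$, so it is a decreasing bijection. If $L$ is an integer, then $U_\alpha=u_\alpha$ at $L$. If it is not, then \eqref{eq:minimax} gives $\Delta_\alpha(\eps_L)\le\max_{k\in\{1,\dots,M\}}\delta_\zeta(k)<\delta_\zeta(L)=\bD_\alpha(\eps_L)$.

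c) From the definition of $u_\alpha$, we have $e^{-su_\alpha(\eps,L)}>(1-\eps)L^{-s}$ and $e^{-su_\alpha(\eps,L)}\ge M^{-s}$. Hence $\psi(L)\,e^{su_\alpha(\eps,L)}<1+\eps M^s$. This proves the first claim, and gives $\bD_\alpha(\eps)\le\frac1sM^s\eps$.

For the lower bound, choose $L\in[M-1,M]$ with $\mathbb P[K_L=M-1]=\eps^s$, and let $v=(1-\eps)\eps^s(M-1)^{-s}$. Since $\theta_\zeta(M)=\frac1M$, \eqref{eq:holder} gives, for every $\zeta$,
\[
\E[\phi_\zeta(K_L)]\le\psi(L)-\eps-v+(v^\alpha+\eps^\alpha)^{1/\alpha}
\le\psi(L)-\eps+\tfrac1\alpha\,\eps^\alpha v^{1-\alpha}.
\]
Here $\eps^\alpha v^{1-\alpha}=O(\eps^{1+s})$ and $\psi(L)=M^{-s}+O(\eps^s)$. By \eqref{eq:Delta}, $\Delta_\alpha(\eps)\ge\frac1sM^s\eps-O(\eps^{1+s})$. The expansion of $u_\alpha(\eps,1)$ is immediate from \eqref{eq:u}.
\end{proof}

\begin{remark}
For $\alpha<1$, Part~a) is the theorem of Jabbour and Datta in Item~\ref{i:cl}). Part~c) shows that their formula fails for every $\alpha>1$ when $\eps$ is small.
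\end{remark}

\section{Quantum Side Information}\label{s:q}

Let $A$ and $B$ be finite-dimensional systems. We treat two classes of states on $AB$ together:
\begin{itemize}
\item states that are classical on $A$ (block diagonal in a fixed basis of $A$), for which $\kappa=1$; and
\item arbitrary states, for which $\kappa=\dim A$.
\end{itemize}
In both cases, $M=\kappa\dim A$. For a state $\tau>0$ on $B$, let
\[
\omega_\tau=\kappa\,I_A\otimes\tau,\qquad
\N_\tau(\rho)=\bigl\|\omega_\tau^{-s/2}\rho\,\omega_\tau^{-s/2}\bigr\|_\alpha ,
\]
where $\|T\|_\alpha=(\Tr T^\alpha)^{1/\alpha}$. Define
\[
\HH_\alpha(\rho)=\sup_\tau\Bigl\{-\frac1s\log\N_\tau(\rho)\Bigr\},\qquad\N(\rho)=e^{-s\HH_\alpha(\rho)}\preceq\N_\tau(\rho).
\]
Thus $\HH_\alpha(\rho)=\widetilde H_\alpha^\uparrow(A|B)_\rho+\log\kappa$, where $\widetilde H_\alpha^\uparrow$ is the sandwiched R\'enyi conditional entropy \cite{MDS}. For classical states with $\kappa=1$ it reduces to \eqref{eq:N}. We use the following known facts for $\alpha\ge\frac12$.
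\begin{enumerate}[F1)]
\item $\HH_\alpha(\rho)$ lies in $[0,\log M]$. It is continuous in $\rho$ and in $\alpha$, with the von Neumann conditional entropy plus $\log\kappa$ as its value at $\alpha=1$ \cite{Tom,MD}.
\item Extended homogeneously to positive semidefinite matrices, $\N$ is additive over orthogonal blocks of $B$, and $\N(\rho+\rho')\preceq\N(\rho)+\N(\rho')$. These are the rule for classical conditioning and data processing \cite{MDS,FL}.
\item If $\alpha>\frac12$ and $\Tr_A\rho>0$, exactly one state $\tau>0$ is proportional to $\Tr_A(\omega_\tau^{-s/2}\rho\,\omega_\tau^{-s/2})^\alpha$, and it satisfies $\N(\rho)=\N_\tau(\rho)$ \cite[Lemma~5]{HT}.
\item Every $Z\ge0$ in the class under consideration satisfies $Z\le\kappa\,I_A\otimes\Tr_AZ$. This is obvious for the first class; see \cite{TH} for the second.
\end{enumerate}

\subsection{Upper bound}

The proof of Theorem~\ref{t:main} used $\min\{p,q\}$, which has no quantum counterpart. Instead, we linearize $\N$ at a comparison point built from the reference state, an idea of \cite{Berta,CL}. The new step is Lemma~\ref{l:interp}, which truncates the resulting linear functional so as to allow $L>1$.

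\begin{theorem}\label{t:q}
Let $\alpha\in[\frac12,\infty)$, and let $L\in[1,M]$ be real. If the states $\rho,\sigma$ satisfy $\frac12\|\rho-\sigma\|_1\le\eps$ and $\HH_\alpha(\sigma)\le\ell_\alpha(\eps,L)$, then
\begin{align}\label{eq:q}
\HH_\alpha(\rho)\le u_\alpha(\eps,L).
\end{align}
\end{theorem}

\begin{proof}
By F1) we may assume that $\eps<1-\frac LM$. Increasing $L$ slightly makes the hypothesis on $\sigma$ strict. It then survives a small change of $\alpha$, and a mixing of both states with the maximally mixed state. By continuity, we may therefore assume that $\alpha\notin\{\frac12,1\}$, so that $0<|s|<1$, and that $\sigma>0$.

Let $\tau$ be given by F3) for $\sigma$, let $\omega=\omega_\tau$, and put
\[
Z=\N(\sigma)^{-\alpha}\bigl(\omega^{-s/2}\sigma\,\omega^{-s/2}\bigr)^\alpha,\qquad
\langle W\rangle_\rho=\Tr\bigl[\rho\,\omega^{-s/2}W\omega^{-s/2}\bigr].
\]
Then $\Tr_AZ=\tau$ and $\langle Z^s\rangle_\sigma=\N(\sigma)$, and F4) gives $0<Z\le\omega$. Take $\zeta=\zeta^*$ from \eqref{eq:beta} and $a,b$ from \eqref{eq:tangent}, and let
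\[
\hat Z=(1-M\zeta)Z+\zeta\omega,\qquad\text{so that}\quad\Tr_A\hat Z=\tau .
\]
We first show that
\begin{align}\label{eq:support}
\langle\hat Z^s\rangle_\rho\preceq\N(\rho).
\end{align}
By F3), the matrix $\rho_0=\omega^{s/2}\hat Z^{1/\alpha}\omega^{s/2}>0$ satisfies $\N(\rho_0)=\N_\tau(\rho_0)=1$. For small $\eta>0$, F2) gives
\[
1\preceq\N(\rho_0-\eta\rho)+\eta\N(\rho)\preceq\N_\tau(\rho_0-\eta\rho)+\eta\N(\rho)
=1-\eta\langle\hat Z^s\rangle_\rho+\eta\N(\rho)+o(\eta),
\]
and \eqref{eq:support} follows.

Apply Lemma~\ref{l:interp} below with $z=\frac1L$ and $m=\frac{\zeta}{1-M\zeta}$, and multiply by $(1-M\zeta)^s$. This yields a Hermitian matrix $W$ with
\begin{align}\label{eq:W}
aZ^s+b\omega^s\preceq W\preceq\hat Z^s,\qquad\zeta^s\omega^s\preceq W\preceq(a+b)\omega^s .
\end{align}
Consequently,
\begin{align}
a\psi(L)+b&\preceq a\N(\sigma)+b\preceq\langle W\rangle_\sigma\label{eq:q1}\\
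&\preceq\langle W\rangle_\rho+\eps(a+b-\zeta^s)\label{eq:q2}\\
&\preceq\N(\rho)+\eps(a+b-\zeta^s),\label{eq:q3}
\end{align}
where \eqref{eq:q1} follows from the hypothesis on $\sigma$ and \eqref{eq:W}; \eqref{eq:q2} holds since $\frac12\|\rho-\sigma\|_1\le\eps$ and the spectrum of $s\,\omega^{-s/2}W\omega^{-s/2}$ lies in $[s\zeta^s,s(a+b)]$; and \eqref{eq:q3} follows from \eqref{eq:W} and \eqref{eq:support}. Rearranging,
\[
\N(\rho)\succeq(1-\eps)(aL^{-s}+b)+\eps\zeta^s=\phi_\zeta(L),
\]
which is \eqref{eq:q} by Lemma~\ref{l:scalar}b).
\end{proof}

\begin{lemma}\label{l:interp}
Let $0<|s|<1$, $z\in(0,1]$ and $m>0$, and let $0<Z\le\omega$ be matrices. Put $a_0=(\frac z{z+m})^{1-s}$ and $b_0=m(z+m)^{s-1}$. Then there is a Hermitian matrix $W$ with
\begin{align}
a_0Z^s+b_0\omega^s&\preceq W\preceq(Z+m\omega)^s,\label{eq:i1}\\
m^s\omega^s&\preceq W\preceq(a_0+b_0)\omega^s.\label{eq:i2}
\end{align}
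\end{lemma}

For commuting matrices one can take the pointwise maximum or minimum of two of the bounds. In general, however, two lower bounds and two upper bounds in the semidefinite order need not have a matrix between them. We construct $W$ from the following identity, proved in Appendix~\ref{a:pencil}. It is an analogue, for fractional powers, of Frenkel's formula and its operator form for the logarithm \cite{Frenkel,CGLL}. For Hermitian $T$, let $T_+^s$ denote the result of applying $t\mapsto t^s1\{t>0\}$ to $T$.

\begin{lemma}\label{l:pencil}
Let $0<|s|<1$, $c_s=\frac{\sin\pi s}{\pi}$, and $0<Z\le\omega$. Let $V_+(\gamma)=(Z-\gamma\omega)_+^s$ and $V_-(\gamma)=(\gamma\omega-Z)_+^s$. If $z\in[0,1]$, $m\ge0$ and $z+m>0$, then
\begin{align}\label{eq:pencil}
\Bigl(\frac{Z+m\omega}{z+m}\Bigr)^{s}=\omega^s
+c_s\int_z^1\frac{V_+(\gamma)\,\dd\gamma}{(\gamma-z)^s(\gamma+m)}
-c_s\int_0^z\frac{V_-(\gamma)\,\dd\gamma}{(z-\gamma)^s(\gamma+m)},
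\end{align}
and the integrals converge absolutely.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:interp}]
Use \eqref{eq:pencil} with the parameters $(z,m)$ and $(z,0)$. Since $a_0z^s+b_0=(z+m)^s$ and
\[
\frac{(z+m)^s}{\gamma+m}-\frac{a_0z^s}{\gamma}=\frac{b_0(\gamma-z)}{\gamma(\gamma+m)},
\]
we obtain $(Z+m\omega)^s-a_0Z^s-b_0\omega^s=E_++E_-$, where
\[
E_+=c_sb_0\int_z^1\frac{(\gamma-z)^{1-s}}{\gamma(\gamma+m)}\,V_+(\gamma)\,\dd\gamma,\qquad
E_-=c_sb_0\int_0^z\frac{(z-\gamma)^{1-s}}{\gamma(\gamma+m)}\,V_-(\gamma)\,\dd\gamma .
\]
Define
\[
W=a_0Z^s+b_0\omega^s+E_-=(Z+m\omega)^s-E_+ .
\]
As $c_s$ has the sign of $s$ and $V_\pm\ge0$, we have $E_\pm\succeq0$, which gives \eqref{eq:i1}.

Next, \eqref{eq:pencil} with the parameters $(0,m)$ gives
\[
(Z+m\omega)^s-m^s\omega^s=c_sm^s\int_0^1\frac{\gamma^{1-s}}{\gamma(\gamma+m)}\,V_+(\gamma)\,\dd\gamma\succeq E_+ ,
\]
because $b_0\le m^s$ and $(\gamma-z)^{1-s}\le\gamma^{1-s}$ for $\gamma>z$. This is the left side of \eqref{eq:i2}.

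Finally, \eqref{eq:pencil} with the parameters $(1,0)$ gives
\[
a_0(\omega^s-Z^s)=c_sa_0\int_0^1\frac{(1-\gamma)^{-s}}{\gamma}\,V_-(\gamma)\,\dd\gamma\succeq E_- ,
\]
because, for $0<\gamma<z$,
\[
\frac{b_0(z-\gamma)^{1-s}}{\gamma+m}\le a_0\Bigl(1-\frac\gamma z\Bigr)^{1-s}\le a_0(1-\gamma)^{1-s}\le a_0(1-\gamma)^{-s}.
\]
This is the right side of \eqref{eq:i2}.
\end{proof}

\begin{remark}
By Theorem~\ref{t:closed}a), $u_\alpha(\eps,L)-\ell_\alpha(\eps,L)\le u_\alpha(\eps,1)$ for $\alpha\le1$. Hence Theorem~\ref{t:q} implies the sandwiched and von Neumann bounds in Item~\ref{i:qu}), and refines them when the reference entropy is known.
\end{remark}

\subsection{Tightness}

Call $L\in[1,M]$ \emph{realizable} if there are $M$ orthogonal projections $\Pi_1,\dots,\Pi_M$ on some $\mathbb C^n$ with $\sum_x\Pi_x=LI$. Integers are realizable. So is $\frac32$ when $M\ge3$, by means of three lines at equal angles in the plane. For $M\ge5$, Kruglyak, Rabanovich and Samoilenko \cite{KRS} proved that every rational number in $(\lambda_M,M-\lambda_M)$ is realizable, where
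\[
\lambda_M=\tfrac12\bigl(M-\sqrt{M^2-4M}\,\bigr)\in(1,2).
\]
Let $\qD_\alpha(\eps)$ be the supremum of $|\HH_\alpha(\rho)-\HH_\alpha(\sigma)|$ over all $B$ and all pairs in the class under consideration with $\frac12\|\rho-\sigma\|_1\le\eps$.

\begin{theorem}\label{t:qmod}
The following hold for both classes of states.
\begin{enumerate}[a)]
\item If $\alpha\ge\frac12$, $L$ is realizable and $\eps<1-\frac LM$, then some pair satisfies the hypotheses and the conclusion of Theorem~\ref{t:q} with equality.
\item If $\alpha>1$, then $\Delta_\alpha(\eps)\le\qD_\alpha(\eps)\le\bD_\alpha(\eps)$ for all $\eps$.
\item If $\alpha>1$, then $\qD_\alpha(\eps)=\bD_\alpha(\eps)$ whenever $\eps\ge\eps_1$, or $\eps=\eps_L$ with $L<M$ in the closure of the set of realizable numbers. In particular, for $M\ge5$ equality holds on
\begin{align}\label{eq:range}
[\eps_{M-\lambda_M},\,\eps_{\lambda_M}]\cup[\eps_1,1).
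\end{align}
If such an $L$ is not an integer, then $\Delta_\alpha(\eps_L)<\qD_\alpha(\eps_L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first class, let $\Phi_1,\dots,\Phi_M$ be the basis projections of $A$, and let $A'$ be one-dimensional. For the second, let $A'$ be a copy of $A$, and let the $\Phi_x$ project onto an orthonormal basis of maximally entangled vectors of $AA'$. In both cases $\kappa\Tr_A\Phi_x=I_{A'}$.

a) By continuity we may take $\alpha\notin\{\frac12,1\}$. Let $B_0=A'\otimes\mathbb C^n$, let $\tau$ be maximally mixed on $B_0$, and put $\omega=\omega_\tau$. The projection $\Pi=\sum_x\Phi_x\otimes\Pi_x$ satisfies $\Tr_A[\Pi\omega]=L\tau$. Define the states
\[
\sigma_L=\frac{\Pi\omega}{L},\qquad\rho=(1-\eps)\,\sigma_L+\eps\,\frac{(I-\Pi)\omega}{M-L}.
\]
Since $\omega$ is a multiple of the identity, $\tau$ is the state in F3) for both. This gives $\N(\sigma_L)=L^{-s}$ and $\HH_\alpha(\rho)=u_\alpha(\eps,L)$. Construct $\sigma_1$ in the same way on a space $B_1$, and let $B=B_0\oplus B_1$ and $\sigma=(1-\eps)\sigma_L\oplus\eps\sigma_1$. Then $\frac12\|\rho-\sigma\|_1=\eps$, and $\N(\sigma)=\psi(L)$ by F2).

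b) The upper bound follows from Theorem~\ref{t:q} as in \eqref{eq:Delta}. For the lower bound, map a distribution $P$ with finite $\mathcal Y$ to $\sum_{x,y}P(x,y)\,\Phi_x\otimes|y\rangle\langle y|$. This map preserves distances, and by F2) and F3) the image has $\HH_\alpha$ equal to $H_\alpha(X|Y)_P$.

c) For $\eps\ge\eps_1$, combine Part~b) with Theorem~\ref{t:closed}a). For $\eps=\eps_L$, apply Part~a) to realizable numbers tending to $L$, and use Theorem~\ref{t:closed}b). The latter also gives \eqref{eq:range} and the strict inequality.
\end{proof}

\begin{remark}
The complement of \eqref{eq:range} consists of two intervals. The first has length $\eps_{M-\lambda_M}<\frac2M$. For $L=\lambda_M$, \eqref{eq:root} gives $\beta_L^{\alpha-1}/(1-\beta_L^\alpha)\ge\frac35$, so $\beta_L$ is bounded below in terms of $\alpha$ alone. The second interval thus has length less than $1-\eps_L\le\frac{2}{(M-2)\beta_L}=O(\frac1M)$. For every $M$, Theorem~\ref{t:closed}c) also gives $\qD_\alpha(\eps)=\frac1sM^s\eps+O(\eps^{1+s})$ as $\eps\to0$.
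\end{remark}

\begin{example}
Let $\alpha=2$, let $A$ be classical with $M=3$, and take $\eps=\eps_{3/2}\approx0.3218$. Table~\ref{tab} compares the two exact moduli with Fano's expression and with \eqref{eq:old}.
\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||c|c|c|c||}
\hline
Fano: $u_2(\eps,1)$&classical: $\Delta_2(\eps)$&quantum: $\qD_2(\eps)$&bound \eqref{eq:old}\\
\hline
0.670&0.709&0.713&0.886\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Values in nats for $\alpha=2$, $M=3$ and $\eps=\eps_{3/2}$.}\label{tab}
\end{table}
\end{example}

\section{Conclusions}

The list size in the generalized Fano inequality can be treated as a real parameter which encodes the conditional entropy of a neighboring distribution. With classical observations, the extremal pairs mix two consecutive integer list sizes. This gives the optimal bound, and hence the modulus of continuity, for every order in $(0,\infty)$. The worst reference is deterministic when $\alpha\le1$, but not when $\alpha>1$ and the distance is small.

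With quantum observations, sums of projections realize non-integer list sizes, and the closed-form bound becomes tight on the range \eqref{eq:range}. We have not determined $\qD_\alpha(\eps_L)$ when $L$ falls in a gap of the set of realizable numbers. These gaps include $(M-1,M)$, which corresponds to the smallest distances, and for $M\le4$ we know the exact value below $\eps_1$ only at isolated points. A natural candidate is \eqref{eq:minimax} with $k$ ranging over the closure of the realizable numbers; whether it is correct remains open.

\appendices

\section{Proof of Lemma~\ref{l:scalar}}\label{a:scalar}

a) Differentiation gives
\[
f_\zeta'(w)=(1-M\zeta)\bigl(\zeta w^{-1/s}+1-M\zeta\bigr)^{s-1}\ge0,\qquad
f_\zeta(w)-wf_\zeta'(w)=\zeta\bigl(\zeta+(1-M\zeta)w^{1/s}\bigr)^{s-1}>0.
\]
At $w=L^{-s}$ these are \eqref{eq:tangent}. Since $s<1$, the function $sf_\zeta'$ is nondecreasing, and it is strictly increasing if $\zeta<\frac1M$. Since $f_\zeta$ is nondecreasing and $f_\zeta(w)/w$ is decreasing, chords have nonnegative slope and intercept.

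b) Write $\theta=\theta_\zeta(L)$. Suppose first that $\eps<1-\frac LM$. Apply \eqref{eq:holder} with $v=\bigl((1-\eps)L^{-s},\,\eps(M-L)^{-s}\bigr)$ and $g=\bigl(L\theta,\,(M-L)\zeta\bigr)$. By \eqref{eq:theta}, this gives $\phi_\zeta(L)\preceq\|v\|_\alpha=e^{-su_\alpha(\eps,L)}$, with equality if $\zeta/\theta=\beta^\alpha$. That equation is solved by $\zeta^*=\beta^\alpha/(L+(M-L)\beta^\alpha)<\frac1M$.

If $\eps\ge1-\frac LM$, then $\theta\ge\zeta$ and \eqref{eq:theta} imply $\eps\zeta+(1-\eps)\theta\le\frac1M$. As $t\mapsto st^s$ is concave, $\phi_\zeta(L)\preceq(\eps\zeta+(1-\eps)\theta)^s\preceq M^{-s}$, with equality at $\zeta=\frac1M$.

\section{Proof of Lemma~\ref{l:pencil}}\label{a:pencil}

We change variables along the eigenvalue branches of the pencil. A related argument for the logarithm, which counts eigenvalues, appears in \cite{noCA}.

Let $D=Z-z\omega$ and $v=\frac1{z+m}$, so that $\omega+vD=\frac{Z+m\omega}{z+m}>0$. For $0<|s|<1$, the standard integral representation of powers gives
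\begin{align}\label{eq:res}
(\omega+vD)^s-\omega^s=c_s\int_0^\infty\eta^s\bigl[(\omega+\eta)^{-1}-(\omega+\eta+vD)^{-1}\bigr]\dd\eta .
\end{align}
The Hermitian matrix $(\omega+\eta)^{-1/2}D(\omega+\eta)^{-1/2}$ is real analytic in $\eta\ge0$. By Rellich's theorem \cite[Chapter~II, Section~6]{Kato}, it has real-analytic eigenvalues $t_j(\eta)$ and orthonormal eigenvectors $e_j(\eta)$. The vectors $\xi_j=(\omega+\eta)^{-1/2}e_j$ satisfy
\begin{align}\label{eq:gev}
D\xi_j=t_j(\omega+\eta)\xi_j,\qquad\xi_i^*(\omega+\eta)\xi_j=\delta_{ij},
\end{align}
and the bracket in \eqref{eq:res} equals $\sum_j\frac{vt_j}{1+vt_j}\,\xi_j\xi_j^*$, where $1+vt_j>0$. Each term is bounded near $\eta=0$ and is $O(\eta^{-2})$ at infinity, so it contributes an absolutely convergent integral.

Differentiate the first equation in \eqref{eq:gev}, and multiply on the left by $\xi_i^*$, where $t_i(\eta)=t_j(\eta)$. The terms containing $\xi_j'$ cancel, leaving
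\begin{align}\label{eq:HF}
t_j'\,\delta_{ij}+t_j\,\xi_i^*\xi_j=0 .
\end{align}
With $i=j$, \eqref{eq:HF} shows that each $t_j$ either vanishes identically, or never vanishes and is strictly monotone with $|t_j'|=|t_j|\,\|\xi_j\|^2$. With $i\ne j$, it shows that for $t\ne0$ the vectors $\xi_j(\eta)$ with $t_j(\eta)=t$ are mutually orthogonal. By \eqref{eq:gev}, they form a basis of the eigenspace of $D/t-\omega$ for the eigenvalue $\eta$.

For each nonzero branch, let $\eta_j(t)$ be its inverse, and let $R_j(t)$ be the orthogonal projection onto $\xi_j(\eta_j(t))$. The substitution $t=t_j(\eta)$ gives
\[
\int_0^\infty\eta^s\frac{vt_j}{1+vt_j}\,\xi_j\xi_j^*\,\dd\eta
=\int_{t_j((0,\infty))}\frac{v\operatorname{sgn}t}{1+vt}\;\eta_j^s(t)\,R_j(t)\,\dd t .
\]
For fixed $t\ne0$, the sum of $\eta_j^s(t)R_j(t)$ over the branches that take the value $t$ is the spectral decomposition of $(D/t-\omega)_+^s$. Therefore
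\[
(\omega+vD)^s-\omega^s=c_s\int_{\mathbb R}\frac{v\operatorname{sgn}t}{1+vt}\,\Bigl(\frac Dt-\omega\Bigr)_+^s\dd t .
\]
Finally, put $t=\gamma-z$. Then $\frac v{1+vt}=\frac1{\gamma+m}$ and $\frac Dt-\omega=\frac{Z-\gamma\omega}{\gamma-z}$. Since $0<Z\le\omega$, the integrand vanishes unless $0<\gamma<1$, and \eqref{eq:pencil} follows.

\end{document}
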